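# Associated Production of Heavy Quarkonia and Electroweak Bosons for All Partial Waves and to All Orders in the Velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive in closed form the Born amplitudes for producing a heavy-quark pair in an arbitrary color-singlet or color-octet state ${}^{2S+1}L_J$ together with a photon, $Z$ boson, or $W$ boson in $\gamma\gamma$, $\gamma g$, $gg$, and $q\bar q$ collisions. We retain all polarizations and the exact dependence on the boson mass and the heavy-quark velocity $v$. Every partial-wave amplitude involves at most five logarithms. At leading order in $v$, the amplitudes for all $L$ are Taylor coefficients of explicit rational functions. At large transverse momentum, the cross sections reduce to short expressions in Legendre functions. The known $S$- and $P$-wave cross sections of nonrelativistic QCD are the special case $L\le1$, $v\to0$.

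## 1 Introduction

Half a century after the discovery of the $J/\psi$ meson, quarkonium production remains a demanding test of quantum chromodynamics (QCD). The factorization formalism of nonrelativistic QCD (NRQCD) [1] writes a cross section as a sum of short-distance coefficients times long-distance matrix elements (MEs). The sum runs over the color-singlet (CS) and color-octet (CO) states $n={}^{2S+1}L_J^{(1,8)}$ of the $Q\bar Q$ pair, and it is ordered in powers of $\alpha_s$ and of the heavy-quark velocity $v$.

Production in association with an electroweak boson $D$ probes combinations of MEs different from those in inclusive production. Kniehl, Palisoc, and Zwirner [2] obtained the unpolarized Born cross sections for $D=\gamma,Z,W$ and $L\le1$ at leading order in $v$. Next-to-leading-order QCD corrections for $D=Z,W$ were computed in Refs. [3] and completed in Ref. [4]. Polarized gluons were treated for the ${}^3S_1^{(1)}$ state [5], and tree-level $S$- and $P$-wave production has been automated [6]. These calculations all keep $L\le1$ and the leading order in $v$. However, $v^2$ is about a quarter for charmonium, and several $D$-wave quarkonia are now known.

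Some results beyond these approximations exist for related reactions. The process $e^+e^-\to Q\bar Q[n]gg$ is a crossing of the CS vector-coupling part of $gg\to Q\bar Q[n]Z$. It is known through relative order $v^2$ for the ${}^3S_1$ state [7] and at leading order for $D$ waves [8]. The order-$v^2$ corrections to $e^+e^-\to Q\bar Q[n]\gamma$ are known for $L\le2$ [9]. Relativistic corrections to $S$-wave amplitudes have been resummed by angular averaging at finite relative momentum, analytically in exclusive reactions [10] and numerically in an event generator [11].

Here we remove the restrictions on $L$, $v$, and polarization for all partonic subprocesses of Ref. [2]. To our knowledge, the resulting closed forms are new. They contain the relativistic corrections to $J/\psi+Z$ production in every Born channel, as well as $D$-wave and higher-wave production with a $Z$ boson.

We stay at the Born level, so we go beyond Ref. [4] in $L$ and $v$, but not in $\alpha_s$. As in Ref. [10], "all orders in $v$" refers to the $Q\bar Q$ operators without explicit gluon fields.

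In Sec. 2, we derive the amplitudes and their partial waves. In Sec. 3, we evaluate the relativistic corrections at large transverse momentum. Section 4 contains our conclusions, and the Appendix lists the cross sections.

## 2 Analytic results

We consider partons with momenta $k_1,k_2$ producing $Q(p_1)\bar Q(p_2)D(k)$. Let $K=k_1+k_2$, $P=p_1+p_2$, $M^2=P^2$, $t=(k_1-P)^2$, and $u=(k_1-k)^2$. We use units in which $s=K^2=1$ and write $\mu=m_D^2$. In the pair rest frame, $p_{1,2}=\frac M2(1,\pm\boldsymbol\beta)$ with $\boldsymbol\beta=\beta\mathbf n$ and $|\mathbf n|=1$. With $m$ the quark mass, we define
$$w=2m/M=\sqrt{1-\beta^2},\qquad q=M\beta/2=mv .$$

For any complex four-vector $J$, let $J^\pm=J^0\pm J^3$, $J_\perp=J^1+iJ^2$, $\bar J_\perp=J^1-iJ^2$, and
$$\hat J=\begin{pmatrix}J^+&\bar J_\perp\\ J_\perp&J^-\end{pmatrix},\quad
\check J=\begin{pmatrix}J^-&-\bar J_\perp\\ -J_\perp&J^+\end{pmatrix},\quad
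\not J=\begin{pmatrix}0&\check J\\ \hat J&0\end{pmatrix},\quad
\gamma_5=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.$$

In the center-of-mass (c.m.) frame, we take $k_1^+=k_2^-=1$. Then $P^+=x=M^2-u$, $P^-=y=M^2-t$, and $P_\perp=p>0$ is the transverse momentum, with $xy=m_T^2=M^2+p^2$. The boson has energy $d=(1+\mu-M^2)/2$ and velocity $b=\sqrt{1-\mu/d^2}$. The scattering angle $\theta$ satisfies $p=bd\sin\theta$ and $x-y=2bd\cos\theta$.

A vector with rest-frame components $(J_{\rm r}^0,\mathbf J)$ along the Collins–Soper axes [12] has the c.m. components
$$J^+=\frac xM(J_{\rm r}^0+\mathbf n_+\!\cdot\mathbf J),\qquad
J^-=\frac yM(J_{\rm r}^0+\mathbf n_-\!\cdot\mathbf J),\qquad
J_\perp=\frac{pJ_{\rm r}^0+m_TJ_x}{M}+iJ_y, \tag{1}$$
where $\mathbf n_\pm=(p,0,\pm M)/m_T$. The quantities $x_i=p_i^+$, $y_i=p_i^-$, $z_i=p_{i\perp}$, and $d_i=1-x_i-y_i$ are therefore
$$x_{1,2}=\tfrac x2(1\pm\xi),\quad y_{1,2}=\tfrac y2(1\pm\eta),\quad d_{1,2}=d(1\mp\zeta),\quad
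z_{1,2}=\tfrac12[p\pm(m_T\beta_x+iM\beta_y)]. \tag{2}$$
Here $\xi=\mathbf n_+\cdot\boldsymbol\beta$, $\eta=\mathbf n_-\cdot\boldsymbol\beta$, and $\zeta=\mathbf b\cdot\boldsymbol\beta$. The vector $\mathbf b=(x\mathbf n_++y\mathbf n_-)/(2d)$ has length $b$.

Let $\varphi,\chi$ be the Pauli spinors of the pair, and put $\varphi^\dagger\chi=\sqrt2\,\Sigma_0$ and $\varphi^\dagger\boldsymbol\sigma\chi=\sqrt2\,\boldsymbol\Sigma$. With $P_{\rm R,L}=(1\pm\gamma_5)/2$, the chiral currents in the rest frame are
$$J_{\rm R,L}^\nu=\bar u(p_1)\gamma^\nu P_{\rm R,L}v(p_2)
=\frac M{\sqrt2}\left(\pm w\Sigma_0,\ \boldsymbol\Sigma-\frac{\boldsymbol\beta\,(\boldsymbol\beta\cdot\boldsymbol\Sigma)}{1+w}\mp i\boldsymbol\beta\times\boldsymbol\Sigma\right). \tag{3}$$

We denote the average over $\mathbf n$ by $\langle\cdots\rangle$. The partial wave of an amplitude $\mathcal A$ is
$$\mathcal M_n=\langle\mathcal A\rangle,\qquad
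(\Sigma_0,\boldsymbol\Sigma)=\sqrt{4\pi}\times\begin{cases}(Y^*_{LL_z}(\mathbf n),\mathbf 0),&S=0,\\ (0,\mathbf Y^*_{JLJ_z}(\mathbf n)),&S=1,\end{cases} \tag{4}$$
where $\mathbf Y_{JLJ_z}$ is a vector spherical harmonic. The usual matching to NRQCD [1,10] gives
$$\frac{d\sigma}{dt}=\frac{\mathcal N_n}{16\pi}\overline{\sum}|\mathcal M_n|^2,\qquad
\mathcal N_n=\frac2M\,\frac{(2L+1)!!}{L!\,q^{2L}}\,\frac1{N_{\rm col}(2J+1)}, \tag{5}$$
with couplings and color factors understood. The first factor in $\mathcal N_n$ accounts for the normalization of states. The second converts a spherical harmonic into the traceless part of $q^{i_1}\cdots q^{i_L}$. In the third, $N_{\rm col}=6$ for CS states and $8$ for CO states.

At $q=0$, Eq. (5) has the normalization of Ref. [2]. Its expansion in $q^2$, with $M^2=4(m^2+q^2)$, gives the coefficients of the MEs with additional derivatives. Interferences between different $L$, such as $S$–$D$ mixing, follow from the same amplitudes.

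We begin with gluon fusion. Up to a phase, the amplitude is $4\pi\alpha_s(T^aT^b\mathcal A_{12}+T^bT^a\mathcal A_{21})$. Let $\Gamma$ be the vertex of $D$, let $S(l)=(\not l-m)^{-1}$, and choose the gluon polarizations $\varepsilon_i$ orthogonal to both $k_1$ and $k_2$. The three-gluon vertex then supplies the current $\omega=(\varepsilon_1\cdot\varepsilon_2)(k_1-k_2)$, and
$$\begin{aligned}\mathcal A_{12}=\bar u(p_1)\big\{&[\not\varepsilon_1S(p_1-k_1)\not\varepsilon_2+\not\omega]S(p_1-K)\Gamma
+\not\varepsilon_1S(p_1-k_1)\Gamma S(k_2-p_2)\not\varepsilon_2\\
&+\Gamma S(K-p_2)[\not\varepsilon_1S(k_2-p_2)\not\varepsilon_2+\not\omega]\big\}v(p_2).\end{aligned} \tag{6}$$

We now anticommute the propagator numerators toward the external spinors, as in the second-order formalism for fermions [13]. With $N_i=\not\varepsilon_i\not k_i$, the Dirac equation gives
$$\mathcal A_{12}=\bar u(p_1)\,[\Lambda_{12}\Gamma+\Lambda_1\Gamma\Lambda_2'+\Gamma\Lambda_{12}']\,v(p_2), \tag{7}$$
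where
$$\begin{aligned}
\Lambda_1&=-(2p_1\cdot\varepsilon_1-N_1)/y_1,\qquad \Lambda_2'=(2p_2\cdot\varepsilon_2+N_2)/x_2,\\
d_1\Lambda_{12}&=\Lambda_1(2p_1\cdot\varepsilon_2-N_2)-\not\varepsilon_1\not\varepsilon_2+2p_1\cdot\omega-\not\omega\not K,\\
d_2\Lambda_{12}'&=-(2p_2\cdot\varepsilon_1+N_1)\Lambda_2'-\not\varepsilon_1\not\varepsilon_2-2p_2\cdot\omega-\not\omega\not K .
\end{aligned} \tag{8}$$

Let $\varepsilon_\pm=(0,1,\pm i,0)/\sqrt2$. By parity, it suffices to take $\varepsilon_1=\varepsilon_+$ and $\varepsilon_2=\varepsilon_\pm$. We label these two cases by the angular momentum along the beam, $h=2$ and $h=0$. Let $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$ and $\Pi=\sigma_+\sigma_-$. A superscript L (R) places a $2\times2$ matrix in the upper (lower) diagonal block. In both cases, $N_1=\sqrt2\sigma_+^{\rm R}$ and $\Lambda_1=\sqrt2(z_1+\sigma_+^{\rm R})/y_1$.

For $h=2$, we have $N_2=-\sqrt2\sigma_+^{\rm L}$, $\omega=0$, and $\not\varepsilon_1\not\varepsilon_2=0$. Thus
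$$\Lambda_2'=-\frac{\sqrt2(z_2+\sigma_+^{\rm L})}{x_2},\quad
\Lambda_{12}=-\frac{2z_1(z_1+\sigma_+^{\rm R}-\sigma_+^{\rm L})}{y_1d_1},\quad
\Lambda_{12}'=-\frac{2z_2(z_2-\sigma_+^{\rm R}+\sigma_+^{\rm L})}{x_2d_2}. \tag{9}$$

For $h=0$, we have $N_2=\sqrt2\sigma_-^{\rm R}$, $2p_i\cdot\omega=x_i-y_i$, and $-\not\varepsilon_1\not\varepsilon_2-\not\omega\not K=1+2\sigma_3^{\rm R}$. Using $z_i\bar z_i=x_iy_i-m^2$, we find
$$\Lambda_2'=-\frac{\sqrt2(\bar z_2-\sigma_-^{\rm R})}{x_2},\quad
\Lambda_{12}=1+2\frac{m^2-(\hat p_1+d_1\Pi)^{\rm R}}{y_1d_1},\quad
\Lambda_{12}'=1+2\frac{m^2-(\check p_2+d_2\Pi)^{\rm R}}{x_2d_2}. \tag{10}$$

Let $e$ be the conjugated polarization vector of $D$. For $\Gamma=\not eP_{\rm R}$, the factors to the left of $\Gamma$ act through their L blocks and those to its right through their R blocks. The spinors close the trace through $v_{\rm R}u_{\rm R}^\dagger=\hat J_{\rm R}/2$. For $\Gamma=\not eP_{\rm L}$, the blocks are interchanged and $v_{\rm L}u_{\rm L}^\dagger=\check J_{\rm L}/2$. We call the two resulting amplitudes $\Phi_{\rm R}(J_{\rm R})$ and $\Phi_{\rm L}(J_{\rm L})$.

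To write them down, we introduce
$$G=\hat J\check e,\qquad F^\pm=e^\pm J_\perp-e_\perp J^\pm,\qquad f_1=\frac{z_1}{y_1d_1},\qquad f_2=\frac{z_2}{x_2d_2},$$
$$\kappa_2=z_1f_1+z_2f_2+\frac{z_1z_2}{y_1x_2},\qquad
\kappa_0=1+\frac{m^2}{y_1d_1}+\frac{m^2}{x_2d_2}-\frac{z_1\bar z_2}{y_1x_2}.$$
The $2\times2$ traces give
$$\begin{aligned}
\Phi_{\rm R}^{(2)}&=-2\kappa_2\,e\cdot J+f_1F^++f_2F^-,\\
\Phi_{\rm L}^{(2)}&=-2\kappa_2\,e\cdot J+f_1F^-+f_2F^++\frac{z_1F^++z_2F^-+e_\perp J_\perp}{y_1x_2},\\
\Phi_{\rm R}^{(0)}&=\kappa_0\,{\rm Tr}\,G-\frac{G_{11}}{x_2}-\frac{{\rm Tr}(\check p_2G)}{x_2d_2}+\frac{z_1G_{12}}{y_1x_2},\\
\Phi_{\rm L}^{(0)}&=\kappa_0\,{\rm Tr}\,G-\frac{G_{22}}{y_1}-\frac{{\rm Tr}(\check p_1G)}{y_1d_1}+\frac{\bar z_2G_{21}}{y_1x_2}.
\end{aligned} \tag{11}$$
For the $Z$ vertex $\Gamma=g\not e(v_Q-a_Q\gamma_5)$, with the couplings of Ref. [2], we have $\mathcal A_{12}=g(v_Q\mathcal A^{\rm vec}-a_Q\mathcal A^{\rm ax})$, where
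$$\mathcal A^{\rm vec,ax}=\Phi_{\rm R}(J_{\rm R})\pm\Phi_{\rm L}(J_{\rm L}). \tag{12}$$

The second color ordering follows from charge conjugation. With $C=(-1)^{L+S}$, one has $\mathcal M_{21}=-C\mathcal M_{12}$ for the vector coupling and $\mathcal M_{21}=C\mathcal M_{12}$ for the axial one. Each coupling thus feeds either the symmetric or the antisymmetric color structure, and the two do not interfere.

The color sum is $\frac23|\mathcal M_{12}+\mathcal M_{21}|^2$ for a CS pair and $\frac53|\mathcal M_{12}+\mathcal M_{21}|^2+3|\mathcal M_{12}-\mathcal M_{21}|^2$ for a CO pair. Only the symmetric combination occurs in $\gamma\gamma$ and $\gamma g$ collisions, with the color sums $3$ and $4$, respectively. This gives Eq. (A.1).

We now turn to $q\bar q$ annihilation. Its amplitude is $4\pi\alpha_s\,T^c\otimes T^c\,\mathcal A_q$, so only CO pairs are produced. Let $\ell^\nu=\bar v(k_2)\gamma^\nu u(k_1)$, and let $\Gamma_q$ be the vertex of $D$ on the light-quark line. Then
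$$\begin{aligned}\mathcal A_q={}&\bar u(p_1)\left[\frac{2p_1\cdot\ell-\not\ell\not K}{d_1}\Gamma-\Gamma\frac{2p_2\cdot\ell+\not\ell\not K}{d_2}\right]v(p_2)\\
&+\frac{(J_{\rm R}+J_{\rm L})_\nu}{M^2}\,\bar v(k_2)\left[\frac{\gamma^\nu(\not k_1-\not k)\Gamma_q}{u}+\frac{\Gamma_q(\not k_1-\not P)\gamma^\nu}{t}\right]u(k_1).\end{aligned} \tag{13}$$
Up to a phase, $\ell=\sqrt2\varepsilon_\pm$. For the upper sign, the first line has the form of Eq. (12) with
$$\Phi^q_{\rm R,L}=-2\left(\frac{z_1}{d_1}-\frac{z_2}{d_2}\right)e\cdot J+\frac{F^\pm}{d_1}-\frac{F^\mp}{d_2}. \tag{14}$$

The second line describes gluon fragmentation, and it is the only contribution for $D=W$. By Eq. (3), it populates only the ${}^3S_1$ and ${}^3D_1$ waves. Their amplitudes have the magnitudes $(2+w)/3$ and $\sqrt2(1-w)/3$ relative to the ${}^3S_1$ amplitude at $\beta=0$ and the same $M$. This gives Eq. (A.6).

Next, we perform the projection (4) exactly. By Eqs. (1)–(3) and (11), the integrand is a sum of three terms, each a polynomial in $\mathbf n$ divided by $(1-A)(1-B)$. Here $A=\mathbf a\cdot\mathbf n$ and $B=\mathbf a'\cdot\mathbf n$, with
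$$(\mathbf a,\mathbf a')=\beta(-\mathbf n_-,\mathbf b),\qquad\beta(-\mathbf n_-,\mathbf n_+),\qquad\beta(\mathbf n_+,-\mathbf b). \tag{15}$$
For $p>0$, each pair spans the $xz$ plane. Terms odd in $n_y$ average to zero, and $n_y^2=1-n_x^2-n_z^2$. Each numerator can therefore be written as a polynomial in $A$ and $B$, and we only need $I_{ij}=\langle A^iB^j/[(1-A)(1-B)]\rangle$.

The identity $A^i/(1-A)=1/(1-A)-\sum_{i'<i}A^{i'}$ gives
$$I_{ij}=I_{00}-\sum_{j'<j}\Big\langle\frac{B^{j'}}{1-A}\Big\rangle-\sum_{i'<i}\Big\langle\frac{A^{i'}}{1-B}\Big\rangle+\sum_{i'<i}\sum_{j'<j}\langle A^{i'}B^{j'}\rangle . \tag{16}$$
In terms of the Legendre functions $P_l$ and $Q_l$, define
$$q_l(z)=\Big\langle\frac{P_l(n_x)}{1-zn_x}\Big\rangle=\frac{Q_l(1/z)}z .$$
We also use $z^j=\sum_l\gamma_{jl}P_l(z)$, where $\gamma_{jl}=(2l+1)\,j!/[(j-l)!!\,(j+l+1)!!]$ for $j-l=0,2,\ldots$ and $\gamma_{jl}=0$ otherwise. If $\psi$ is the angle between $\mathbf a$ and $\mathbf a'$, the addition theorem yields the finite sums
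$$\begin{aligned}
\Big\langle\frac{B^j}{1-A}\Big\rangle&=|\mathbf a'|^j\sum_l\gamma_{jl}\,q_l(|\mathbf a|)P_l(\cos\psi),\\
\langle A^iB^j\rangle&=|\mathbf a|^i|\mathbf a'|^j\sum_l\frac{\gamma_{il}\gamma_{jl}}{2l+1}P_l(\cos\psi).
\end{aligned} \tag{17}$$
The remaining integral is familiar from heavy-quark phase space [14]. With one Feynman parameter,
$$I_{00}=\int_0^1\frac{dz}{1-[z\mathbf a+(1-z)\mathbf a']^2}
=\frac1{2\Delta}\ln\frac{1-\mathbf a\cdot\mathbf a'+\Delta}{1-\mathbf a\cdot\mathbf a'-\Delta}, \tag{18}$$
where $\Delta^2=(1-\mathbf a\cdot\mathbf a')^2-(1-\mathbf a^2)(1-\mathbf a'^2)$.

Equations (11)–(18) constitute our main result. *For every $S$, $L$, $J$, and choice of polarizations, the amplitude is a linear combination, with algebraic coefficients, of unity and five logarithms. These are ${\rm artanh}\,\beta$, ${\rm artanh}(b\beta)$, and the logarithm (18) for the three pairs (15).* In $q\bar q$ annihilation, only ${\rm artanh}(b\beta)$ occurs.

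For complex $\beta$, each factor $1-A$ or $1-B$ has modulus at least $1-|\beta|$. The velocity expansion at fixed $M$ therefore converges for $|\beta|<1$ at every phase-space point. Since Eqs. (7)–(10) hold for any $\Gamma$, the five-logarithm form also applies to Higgs bosons.

At leading order in $v$, no integration is needed. At fixed $M$ and fixed spin, $\mathcal A$ is analytic in the vector $\boldsymbol\beta$ near zero. Its Taylor term of degree $L$ is a harmonic polynomial plus a multiple of $\boldsymbol\beta^2$, and only the harmonic part contributes to the $L$ wave at order $\beta^L$. We isolate this part by the classical device of restricting to complex null vectors [15],
$$\boldsymbol\beta=\tau\,\big(1-\nu^2,\ i(1+\nu^2),\ 2\nu\big).$$
For these vectors, $w=1$ and $m=M/2$, so that $\mathcal A$ is rational in $\tau$ and $\nu$. The solid harmonic $\sqrt{4\pi}\beta^LY_{LL_z}$ becomes $\tau^L\nu^{L+L_z}[(2L+1)!\binom{2L}{L+L_z}]^{1/2}/L!$. Hence
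$$\big\langle\sqrt{4\pi}\,Y^*_{LL_z}\mathcal A\big\rangle=
\frac{\beta^L\,L!}{\sqrt{(2L+1)!\binom{2L}{L+L_z}}}\;[\tau^L\nu^{L+L_z}]\,\mathcal A+O(\beta^{L+2}), \tag{19}$$
where the square brackets extract a Taylor coefficient. Spin triplets follow by Clebsch–Gordan coupling. This one formula extends the Appendix of Ref. [2] to all $L$.

The unpolarized cross sections become particularly short at large transverse momentum, that is, for $M\to0$ at fixed $t$, $\mu$, and $\beta$. In this limit, $\xi=\eta=\beta n_x$ and $\zeta=b\xi$. By Eq. (1), the currents become parallel to $P$. Only states with zero angular momentum along the $x$ axis survive, and for these $J_{\rm R}\to\phi_n(n_x)P/\sqrt2$. One has $J_{\rm L}=J_{\rm R}$ for triplets with $L\ne J$, and $J_{\rm L}=-J_{\rm R}$ otherwise.

The vector harmonics of these states are the usual combinations of $\mathbf nP_J$, $\nabla P_J$, and $\mathbf n\times\nabla P_J$. We insert them in Eq. (3) and use
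$$(\nabla P_J)_x=(1-n_x^2)P_J'=J(P_{J-1}-n_xP_J)=(J+1)(n_xP_J-P_{J+1}).$$
Up to phases, this gives
$$\phi_n=\begin{cases}
w\sqrt{2L+1}\,P_L,&{}^1L_L,\\[2pt]
\beta\sqrt{L(L+1)/(2L+1)}\,(P_{L-1}-P_{L+1}),&{}^3L_L,\\[2pt]
\sqrt{\max(J,L)}\,[P_L-(1-w)n_xP_J],&{}^3L_J,\ J=L\pm1 .
\end{cases} \tag{20}$$
Let $\rho_n=\pm1$ be the parity of $\phi_n$ under $n_x\to-n_x$, and define
$$\Omega_n(r)=\Big\langle\frac{\phi_n}{1-r\beta n_x}\Big\rangle,\qquad
U_n=\begin{cases}\Omega_n(1)/b,&\rho_n=1,\\ \Omega_n(1),&\rho_n=-1,\end{cases}\qquad V_n=b\,\Omega_n(b). \tag{21}$$
The functions $\Omega_n$ are listed in Eq. (A.3).

It remains to evaluate Eqs. (11) and (14) at $J=P$. Put $c=\cos(\theta/2)$ and $\bar c=\sin(\theta/2)$, so that $(x,y,p)=2bd\,(c^2,\bar c^2,c\bar c)$ and $2d=2/(1+b)$. We label the boson polarizations by $\lambda$:
$$e_\pm=(0,\cos\theta,\pm i,-\sin\theta)/\sqrt2,\qquad e_0=\sqrt\mu\,P/(bd)-k/\sqrt\mu .$$
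The term proportional to $k$ drops out because both chiral currents are conserved for $m=0$. For $\lambda=+$ and $\lambda=-$, the triple $(F^+,F^-,e_\perp)/\sqrt2$ equals $(0,y,-\bar c^2)$ and $(-x,0,c^2)$, respectively. Moreover, $e\cdot P$, $\kappa_0$, and ${\rm Tr}(\check p_iG)$ vanish. The nonzero amplitudes are given in Table 1.

**Table 1.** Chiral amplitudes for $J=P$ and $M\to0$, divided by $2\sqrt2$.

| Initial state | $\lambda$ | $\Phi_{\rm R}$ | $\Phi_{\rm L}$ |
|---|---|---|---|
| $h=0$ | $+$ | $-\dfrac1{c\bar c(1-\xi)}$ | $\dfrac1{c\bar c(1+\xi)}$ |
| $h=2$ | $0$ | $0$ | $\dfrac{\sqrt{2(1-b^2)}}{b(1-\xi^2)}$ |
| $h=2$ | $+$ | $\dfrac{\bar c}c\,\dfrac{b\bar c^2}{1+\zeta}$ | $\dfrac{\bar c}c\left[\dfrac{bc^2}{1-\zeta}-\dfrac{1+\zeta}{b(1-\xi^2)}\right]$ |
| $h=2$ | $-$ | $-\dfrac c{\bar c}\,\dfrac{bc^2}{1-\zeta}$ | $-\dfrac c{\bar c}\left[\dfrac{b\bar c^2}{1+\zeta}-\dfrac{1-\zeta}{b(1-\xi^2)}\right]$ |
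| $q\bar q$ | $+$ | $-\dfrac{b\bar c^2}{1+\zeta}$ | $\dfrac{b\bar c^2}{1-\zeta}$ |
| $q\bar q$ | $-$ | $-\dfrac{bc^2}{1-\zeta}$ | $\dfrac{bc^2}{1+\zeta}$ |

In terms of these entries, the projected amplitude is $2\langle\phi_n(\Phi_{\rm R}\pm\rho_n\Phi_{\rm L})\rangle$. The upper sign belongs to the coupling that feeds the symmetric color structure. The magnitudes are as follows.

- For $h=0$, they are $0$ in the symmetric case and $4|\Omega_n(1)|/(c\bar c)$ in the antisymmetric one.
- For $h=2$ and $\lambda=\pm$, they are $2(\bar c/c)^{\pm1}|U_n-V_n|$ and $2(\bar c/c)^{\pm1}|U_n\mp V_n\cos\theta|$, respectively.
- For $h=2$ and $\lambda=0$, both equal $2\sqrt{2(1-b^2)}\,|U_n|\,\delta_{\rho_n,1}$.
- For $q\bar q$, only the lower sign contributes, with $4\bar c^2|V_n|$ and $4c^2|V_n|$.

Summing the squares gives Eqs. (A.4) and (A.5). Massless kernels of the symmetric type also appear, after crossing, in diphoton electroproduction [16].

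For spin singlets in $q\bar q$ annihilation, a short formula holds at any $M$. Only the axial current $\sqrt2wP$ is nonzero. Up to a phase, the first line of Eq. (13) then equals $2\sqrt2w/[d(1-\zeta^2)]$ times
$$\epsilon_{\nu_1\nu_2\nu_3\nu_4}\ell^{\nu_1}K^{\nu_2}e^{\nu_3}P^{\nu_4}\qquad\text{or}\qquad(p_1-p_2)\cdot\ell\;e\cdot P+(1-d)\,\zeta\,\ell\cdot e \tag{22}$$
for the vector or axial coupling, respectively.

We quantize along the recoil axis, so that $\zeta=b\beta\cos\vartheta$, where $\vartheta$ is the polar angle of $\mathbf n$. The component of $\ell$ along this axis drops out of both expressions. The transverse components have total weight $2(1+\cos^2\theta)$ after the helicity sum. For a unit transverse $\ell$, the first expression has magnitude $bd$. The second has magnitude $(1-d)|\zeta|$ for transverse $e$, and $M\beta bd\sin\vartheta/\sqrt{2\mu}$ for longitudinal $e$. Projection onto the $L$ wave gives Eq. (A.7).

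Finally, we compare with the literature. At $\beta=0$, Eq. (11) collapses to
$$\Phi^{(2)}_{\rm R}+\Phi^{(2)}_{\rm L}=-\frac{4p^2e\cdot J-2p(F^++F^-)-4d\,e_\perp J_\perp}{m_T^2d},\qquad
\Phi^{(0)}_{\rm R}+\Phi^{(0)}_{\rm L}=\frac{2\,{\rm Tr}[(M^2-\check P)G]}{m_T^2d}.$$
The polarization sums defined in the Appendix are then
$$\begin{aligned}
H^{\rm S}({}^1S_0)&=\frac{8p^2(p^2+2\mu)(\mu-M^2)^2}{\mu\,m_T^4d^2},\\
H^{\rm S}({}^3S_1)&=\frac8{m_T^4d^2}\Big\{(2M^2+\mu)p^4+2[(M^2-\mu)^2-2M^2]p^2+M^2[2(1-M^2)^2+2\mu^2-M^2\mu]\Big\}.
\end{aligned} \tag{23}$$
For $e_Q=2/3$, these reproduce identically the $\gamma\gamma\to{}^1S_0^{(1)}Z$ and $\gamma\gamma\to{}^3S_1^{(1)}Z$ cross sections of Ref. [2]. For $\beta\to0$, Eqs. (A.6) and (A.7) reproduce its $W$, ${}^1S_0^{(8)}$, and ${}^1P_1^{(8)}$ formulas for quark annihilation.

We compared four more formulas of Ref. [2] at the point $b=1/2$, $\theta=\pi/2$, $M\to0$. Omitting couplings, both calculations give:

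- $64\pi/(27M^3)$ for each of $\gamma\gamma\to{}^1P_1^{(1)}Z$ and $\gamma\gamma\to{}^3P_0^{(1)}Z$;
- $45\pi/(16M)$ for the vector part of $gg\to{}^1S_0^{(8)}Z$;
- $\pi/(2M^3)$ for $q\bar q\to{}^3P_J^{(8)}Z$, summed with the weights $2J+1$.

## 3 Numerical results

We now expand the large-$p_T$ formulas in $v$. All numbers below follow directly from the closed forms, and no convolution with parton densities is performed. We use
$$q_L(z)=\frac{L!\,z^L}{(2L+1)!!}\left[1+\frac{(L+1)(L+2)}{2(2L+3)}z^2+\cdots\right].$$
For the states in Table 2, Eq. (A.3) takes the form
$$\Omega_n(r)=\omega_n\beta^Lr^{\delta_n}\,[1+\beta^2(A_0+A_1r^2)+\cdots]. \tag{24}$$

Since $\mathcal N_n\beta^{2L}\propto M^{-2L-1}$, a term proportional to $U_n^2$ is corrected by the factor $1+R_0v^2$. A term proportional to $(U_n-V_n)^2$ is corrected by $1+R_Tv^2$. Here
$$R_0=-L-\tfrac12+2A_0+2A_1,\qquad
R_T=R_0+2A_1\times\begin{cases}b^2,&\delta_n=0,1,\\ b^4/(1+b^2),&\delta_n=2,\end{cases} \tag{25}$$
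and $b=(s-m_Z^2)/(s+m_Z^2)$. In CS production, $R_T$ applies to transverse $Z$ bosons. Longitudinal ones are produced at this order only if $\delta_n$ is even, and they receive the correction $R_0$.

**Table 2.** Leading coefficients and order-$v^2$ corrections at large $p_T$.

| $n$ | $\omega_n^2$ | $\delta_n$ | $A_1$ | $R_0$ |
|---|---|---|---|---|
| ${}^1S_0$ | $1$ | 0 | $1/3$ | $-5/6$ |
| ${}^3S_1$ | $1$ | 0 | $1/3$ | $-1/6$ |
| ${}^1P_1$ | $1/3$ | 1 | $3/5$ | $-13/10$ |
| ${}^3P_0$ | $1/9$ | 1 | $3/5$ | $-13/10$ |
| ${}^3P_1$ | $2/3$ | 0 | $1/5$ | $-11/10$ |
| ${}^3P_2$ | $2/9$ | 1 | $3/5$ | $-7/10$ |
| ${}^1D_2$ | $4/45$ | 2 | $6/7$ | $-25/14$ |
| ${}^3D_2$ | $2/15$ | 1 | $3/7$ | $-23/14$ |
| ${}^3D_3$ | $4/75$ | 2 | $6/7$ | $-17/14$ |

We make three observations.

1. For a massless boson, Eq. (A.5) is proportional to $\Omega_n^2(1)$. Hence $R_0$ must equal the high-energy correction to $e^+e^-\to Q\bar Q[n]\gamma$. All seven values in Table III of Ref. [9] agree with ours, which tests the $D$ waves and the order $v^2$ independently. Likewise, Eq. (A.6) gives the factor $1-\frac{11}6v^2$ known from CO gluon fragmentation [17].

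2. For CS $J/\psi+Z$ production, $R_0=-1/6$ and $R_T=-1/6+2b^2/3$. The transverse correction changes sign at $s=3m_Z^2$. For $v^2=0.23$, it rises from about $-4\%$ toward $+12\%$ with increasing energy, while the longitudinal correction stays at about $-4\%$. The series to all orders is summed by
$$\Omega_{{}^3S_1}(r)=\frac{{\rm artanh}\,r\beta}{r\beta}-(1-w)\frac{{\rm artanh}\,r\beta-r\beta}{(r\beta)^3}. \tag{26}$$

3. For the ${}^3D_1$ state, the leading term is $\Omega_n(r)=\sqrt2\beta^2(4r^2-5)/30$, so that
$$U_n-V_n=-\frac{\sqrt2\,\beta^2}{30\,b}(1-b^2)(1-4b^2). \tag{27}$$
At leading order in $v$ and $M/p_T$, the $Z$ boson accompanying a CS ${}^3D_1$ pair is therefore purely longitudinal at $s=3m_Z^2$, for every scattering angle.

## 4 Conclusions

We obtained closed forms for the Born amplitudes of associated quarkonium and electroweak-boson production, for all partial waves and polarizations and to all orders in $v$. In the photon- and gluon-initiated channels, they follow from the four expressions in Eq. (11) and contain at most five logarithms. Equation (19) generates the leading coefficients for every $L$ without integration. The Appendix gives fully explicit cross sections at large transverse momentum, and at arbitrary kinematics for $W$ production and for spin singlets in quark annihilation.

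These results supply the short-distance coefficients needed to add relativistic corrections and higher-wave states to the analysis of Ref. [4]. Mixed corrections of order $\alpha_sv^2$ and operators with explicit gluon fields remain to be calculated.

## Appendix: Partonic cross sections

We set $s=1$; powers of $s$ are restored by dimensional analysis. The factor $\mathcal N_n$ is defined in Eq. (5). The results for $D=\gamma$ follow by setting $g^2=4\pi\alpha$, $v_Q=e_Q$, $a_Q=0$, and $\mu=0$, and omitting $\lambda=0$.

Let $(c_{\rm S},c_{\rm A})=(v_Q,a_Q)$ if $L+S$ is odd, and $(c_{\rm S},c_{\rm A})=(a_Q,v_Q)$ if it is even. Let $H_n^{\rm S}$ and $H_n^{\rm A}$ be the sums of $|\langle\mathcal A\rangle|^2$ over $h=0,2$, $J_z$, and $\lambda$. In each, $\mathcal A$ is the amplitude of Eq. (12) that belongs to the coupling $c_{\rm S}$ or $c_{\rm A}$, respectively. For all $n$, $\beta$, and kinematics,
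$$\begin{aligned}
\frac{d\sigma}{dt}(\gamma\gamma\to Q\bar Q[n^{(1)}]Z)&=6\pi\alpha^2e_Q^4g^2\mathcal N_n\,c_{\rm S}^2H_n^{\rm S},\\
\frac{d\sigma}{dt}(\gamma g\to Q\bar Q[n^{(8)}]Z)&=\pi\alpha\alpha_se_Q^2g^2\mathcal N_n\,c_{\rm S}^2H_n^{\rm S},\\
\frac{d\sigma}{dt}(gg\to Q\bar Q[n^{(1)}]Z)&=\frac{\pi\alpha_s^2g^2}{48}\mathcal N_n\,c_{\rm S}^2H_n^{\rm S},\\
\frac{d\sigma}{dt}(gg\to Q\bar Q[n^{(8)}]Z)&=\frac{\pi\alpha_s^2g^2}{96}\mathcal N_n\,(5c_{\rm S}^2H_n^{\rm S}+9c_{\rm A}^2H_n^{\rm A}),
\end{aligned} \tag{A.1}$$
and, summing over all polarizations,
$$\frac{d\sigma}{dt}(q\bar q\to Q\bar Q[n^{(8)}]D)=\frac{\pi\alpha_s^2}{18}\mathcal N_n\sum|\langle\mathcal A_q\rangle|^2 . \tag{A.2}$$

With $q_l=q_l(r\beta)$, the functions in Eq. (21) are
$$\Omega_n(r)=\begin{cases}
w\sqrt{2L+1}\,q_L,&{}^1L_L,\\[3pt]
\beta\sqrt{L(L+1)/(2L+1)}\,(q_{L-1}-q_{L+1}),&{}^3L_L,\\[3pt]
\sqrt{\max(J,L)}\left[q_L-(1-w)\dfrac{(J+1)q_{J+1}+Jq_{J-1}}{2J+1}\right],&{}^3L_J,\ J=L\pm1 .
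\end{cases} \tag{A.3}$$
Their parity is $\rho_n=(-1)^{L+1}$ for ${}^3L_L$ states and $\rho_n=(-1)^L$ otherwise.

For $M\to0$ at fixed $t$, $\mu$, and $\beta$, we have, for all $n$,
$$\begin{aligned}
H_n^{\rm S}&=8\left[\frac{1+\cos^2\theta}{\sin^2\theta}(U_n-V_n)^2+\delta_{\rho_n,1}(1-b^2)U_n^2\right],\\
H_n^{\rm A}&=8\left[\frac{8\Omega_n^2(1)+(U_n+V_n\cos^2\theta)^2+(U_n+V_n)^2\cos^2\theta}{\sin^2\theta}+\delta_{\rho_n,1}(1-b^2)U_n^2\right].
\end{aligned} \tag{A.4}$$
In the same limit, for all $n$ except the fragmentation states ${}^3S_1$ and ${}^3D_1$,
$$\frac{d\sigma}{dt}(q\bar q\to Q\bar Q[n^{(8)}]Z)=\frac{8\pi}9\alpha_s^2g^2\mathcal N_n\,c_{\rm A}^2(1+\cos^2\theta)V_n^2 . \tag{A.5}$$

The last two formulas hold for arbitrary kinematics and $\beta$. With $g'=2^{3/4}G_F^{1/2}m_W$ and the light-quark factor of Ref. [2],
$$\frac{d\sigma}{dt}(u\bar d\to Q\bar Q[n^{(8)}]W^+)=\frac{\pi\alpha_s^2g'^2|V_{ud}|^2}{27M^3}\,f_n
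\left[\frac tu+\frac ut+\frac{2(M^2+\mu)}{tu}-M^2\mu\left(\frac1{t^2}+\frac1{u^2}\right)\right], \tag{A.6}$$
where $f_n=(2+w)^2/9$ for ${}^3S_1$, $f_n=80/[3M^4(1+w)^2]$ for ${}^3D_1$, and $f_n=0$ otherwise.

For $n={}^1L_L$ and $n'={}^3L_L$,
$$\frac{d\sigma}{dt}(q\bar q\to Q\bar Q[n^{(8)}]Z)=\frac{8\pi}9\alpha_s^2g^2\mathcal N_n(1+\cos^2\theta)\times
\begin{cases}v_Q^2\,b^2\,\Omega_n^2(b),&L\text{ even},\\[4pt]
a_Q^2\left[\dfrac{(1-d)^2}{d^2}\Omega_n^2(b)+\dfrac{2m^2b^2}\mu\Omega_{n'}^2(b)\right],&L\text{ odd}.\end{cases} \tag{A.7}$$
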